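\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{\textbf{Definition}}[section]
\newtheorem{myeg}[mydef]{\textbf{Example}}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{\textbf{Theorem}}
\newtheorem{lem}[mydef]{\textbf{Lemma}}

\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{Witt Cancellation in Quadratic Hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic form scheme is an axiomatic version of the square class group of a field, together with the value sets of its binary forms.
Schemes may be viewed as hyperfields, and their main axiom is then the associativity of addition.
We settle the question, going back to Kula, Szczepanik and Szymiczek, of whether Witt's cancellation theorem follows from the axioms.
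In general it does not.
Adapting Hobby's blocks and ample hyperfields, we show that every structure satisfying the axioms other than associativity embeds in a scheme.
This gives a countable scheme where cancellation fails for ternary forms, and schemes where dimension and determinant are the only invariants of stable isometry.
For finite schemes the answer is the opposite.
A counting argument shows that every finite scheme has cancellation, and comes from an abstract Witt ring.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of quadratic forms over a field $F$ depends only on the group $G = F^\times/F^{\times 2}$, the class of $-1$, and the subgroups of $G$ represented by the forms $x^2 - ay^2$.
C.~Cordes \cite{Cordes} made these data into an abstract structure.
Adding an axiom which says that the value set of a ternary form does not depend on the order of its entries gives the \emph{quadratic form schemes} of L.~Szczepanik \cite{Szczepanik}.
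Schemes can also be treated as hyperfields, with the value set of $\qf{a,b}$ as the sum of $a$ and $b$.
This point of view is used by P.~G{\l}adki and M.~Marshall \cite{GM}, and the resulting hyperfields are called \emph{pre-special} in \cite{RRM}.

There is a second family of axiom systems, all equivalent to each other.
It includes Marshall's quaternionic structures and abstract Witt rings \cite{Marshall80}, and the special groups of M.~Dickmann and F.~Miraglia \cite{DM}.
M.~Kula, L.~Szczepanik and K.~Szymiczek \cite{KSS} compared the two families in 1988, and showed that the second consists of exactly those schemes that satisfy Witt's cancellation theorem.
An exposition is in Section XII.8 of \cite{Lam}.

This left the question of whether every scheme has cancellation.
In the language of hyperfields, it asks whether every pre-special hyperfield is special.
The answer is yes for schemes with at most $16$ elements, by the classification in \cite{Szczepanik}.
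It is also yes for reduced schemes, which correspond to spaces of orderings \cite{Marshall06}.
As far as we know, the question has otherwise remained open, both in general and for finite schemes.
We answer it in both cases.

Section 2 contains the definitions, and puts the associativity axiom into a symmetric form that is used throughout.

Section 3 carries an idea of D.~Hobby \cite{Hobby} over to schemes.
Hobby observed that the hyperfield axioms other than associativity amount to asking that addition be assembled from small independent pieces, called \emph{blocks}.
If enough blocks are used then sums are forced to overlap, and associativity holds with no further work.
He calls the resulting finite hyperfields \emph{ample}.
T.~Le and C.~Lowen \cite{LL} later showed that the overlapping of sums is all that is needed.
Neither condition can hold in a scheme unless all sums contain $G$, because the sums are cosets of subgroups.
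We find a weaker version of ampleness that still gives associativity, and then arrange for it to hold by adjoining new elements along with a few blocks.
The outcome is Theorem \ref{embedding theorem}, which says that the blocks may be prescribed at will on a subgroup, subject only to the other axioms.

Section 4 applies this to a structure with $16$ elements.
The result is Theorem \ref{counterexample theorem}, a countable scheme without cancellation.
Theorem \ref{total failure theorem} goes further, and embeds every scheme in one where any two forms of the same dimension and determinant are stably isometric.

Section 5 shows that infinitely many new elements really are needed.
Theorem \ref{finite theorem} states that every finite scheme comes from a quaternionic structure, and so has cancellation.
Thus classifying finite schemes is the same problem as classifying finitely generated abstract Witt rings.

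\section{Preliminaries}

Throughout, $G$ is a multiplicative group in which $g^2 = 1$ for all $g$.
It has a distinguished element $-1$, which may equal $1$, and $-a$ stands for $(-1)a$.

\begin{mydef} \label{scheme definition}
A \emph{prescheme} is such a group $G$, together with a subgroup $N(a)$ for each $a \in G$, so that the following hold for all $a,b \in G$.
\begin{enumerate}
\item[(S1)] $-a \in N(a)$.
\item[(S2)] $b \in N(a)$ iff $a \in N(b)$.
\end{enumerate}
We put $D(a,b) = aN(-ab)$.
A prescheme is a \emph{quadratic form scheme}, or just a \emph{scheme}, if for all $a,b,c \in G$ we also have
\begin{enumerate}
\item[(S3)] $\bigcup_{x \in D(b,c)} D(a,x) = \bigcup_{y \in D(a,c)} D(b,y)$.
\end{enumerate}
\end{mydef}

The axioms are often written in terms of the groups $D(1,a) = N(-a)$.
From (S2) we get $N(1) = G$, and also
\begin{equation} \label{intersection}
N(a) \cap N(c) = N(a) \cap N(ac),
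\end{equation}
since both sides consist of the $x$ with $a,c \in N(x)$.
From (S1) we get $ab \in N(-ab)$, so $D(a,b) = D(b,a)$ and this set contains $a$ and $b$.

\begin{myeg}[The scheme of a field]
Let $F$ be a field of characteristic not $2$, and let $G = F^\times/F^{\times 2}$.
Take $N(a)$ to be the set of classes of nonzero values of $x^2 - ay^2$.
Then $D(a,b)$ is the value set of $ax^2+by^2$, and both sides of (S3) are the value set of $ax^2+by^2+cz^2$.
\end{myeg}

\begin{mydef} \label{isometry definition}
A \emph{form} of dimension $n$ over a prescheme is a tuple $\qf{a_1,\dots,a_n}$ of elements of $G$.
Its \emph{determinant} is $a_1 \cdots a_n$, and $\perp$ denotes concatenation.
A \emph{move} replaces two entries $a_i$ and $a_j$ by $ea_i$ and $ea_j$, where $e \in N(-a_ia_j)$.
Two forms are \emph{isometric}, written $\varphi \cong \psi$, if a finite sequence of moves leads from one to the other.
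They are \emph{stably isometric} if $\chi \perp \varphi \cong \chi \perp \psi$ for some form $\chi$.
A scheme \emph{has cancellation} if stably isometric forms are always isometric.
\end{mydef}

Over a field this is the usual isometry, by Witt's chain equivalence theorem.
Moves are reversible and preserve the determinant, and the move with $e = a_ia_j$ exchanges two entries.
Multiplying all entries by a fixed element preserves isometry.
Since $N(-ab)$ is a group, we have $\qf{a,b} \cong \qf{c,d}$ iff $ab = cd$ and $c \in D(a,b)$.

We write $[a,b]$ for the ternary form $\qf{-a,-b,ab}$.
Each of the following is a single move.
\begin{equation} \label{ternary moves}
[a,b] \cong [b,a], \qquad
[a,b] \cong [a,be] \ \text{ if } e \in N(a), \qquad
[a,b] \cong [ae,b] \ \text{ if } e \in N(b).
\end{equation}

\begin{mydef} \label{quaternionic definition}
A scheme is \emph{quaternionic} if there is a function $q$ on $G \times G$ satisfying the following.
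\begin{enumerate}
\item[(Q1)] $q(a,b) = q(b,a)$.
\item[(Q2)] $q(a,b) = q(a,c)$ iff $bc \in N(a)$.
\item[(Q3)] If $q(a,b) = q(c,d)$, then there is an $x$ with $q(a,b) = q(a,x) = q(c,x)$.
\end{enumerate}
\end{mydef}

Writing $0$ for $q(1,1)$, this says that $q$ is a quaternionic structure in the sense of \cite{Marshall80}, with $N(a) = \{b \colon q(a,b) = 0\}$.
Over a field, $q(a,b)$ is the isomorphism class of the quaternion algebra $(a,b)$.

Axiom (S3) is awkward to use as it stands, so we rewrite it.
Call a triple $(x,y,z)$ \emph{null} if $-z \in D(x,y)$, or equivalently if $-xz \in N(-xy)$.
The first condition is symmetric in $x$ and $y$, and by (S2) the second is symmetric in $y$ and $z$.
So being null does not depend on the order of the triple.
We also define
\[
\Sigma(a,b) = \{c \in G \colon b \in N(a)N(ac)\}.
\]
Over a field, this is the set of $c$ for which $F(\sqrt{c})$ splits $(a,b)$.

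\begin{lem} \label{symmetry lemma}
A prescheme is a scheme iff $\Sigma(u,v) = \Sigma(v,u)$ for all $u,v \in G$.
\end{lem}

\begin{proof}
An element $-d$ is in the left side of (S3) iff $(a,x,d)$ is null for some $x \in D(b,c)$.
This says that $D(b,c) = cN(-bc)$ meets $-D(a,d) = -aN(-ad)$, which is to say that
\[
-ac \in N(-bc)N(-ad).
\]
Exchanging $a$ and $b$, we see that $-d$ is in the right side of (S3) iff
\[
-bc \in N(-ac)N(-bd).
\]
Put $u = -bc$, $v = -ac$ and $w = abcd$.
Then $uw = -ad$ and $vw = -bd$, so the two conditions are $w \in \Sigma(u,v)$ and $w \in \Sigma(v,u)$.
Every triple $(u,v,w)$ arises, by taking $a = -v$, $b = -u$, $c = 1$ and $d = uvw$.
\end{proof}

\section{Blocks and ample schemes}

Given a prescheme $G$, let $H = G \cup \{0\}$.
We make $0$ absorbing for multiplication and neutral for addition, and for $a,b \in G$ we put
\[
a + b = \begin{cases} D(a,b) & \text{if } b \neq -a, \\ H & \text{if } b = -a. \end{cases}
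\]
This addition is commutative, has unique negatives, and multiplication distributes over it.
For $a,b,c \in G$, the nonzero elements of $a+(b+c)$ form the left side of (S3), and $0 \in a+(b+c)$ iff $(a,b,c)$ is null.
Hence addition is associative iff (S3) holds.
The remaining hyperfield axiom, reversibility, follows from the others \cite[Lemma 2.4]{Hobby}.
So $H$ is a hyperfield exactly when $G$ is a scheme.

Hobby records the addition of $H$ by the relation $\pi = \{(x,y) \in G \times G \colon y \in x+1\}$.
His \emph{blocks} are the orbits of pairs under the two maps
\[
(x,y) \mapsto (x^{-1},x^{-1}y) \qquad \text{and} \qquad (x,y) \mapsto (-y,-x).
\]
(They are also called hexagons, see \cite{LL} for their history.)
For us $(x,y) \in \pi$ means $y \in N(-x)$.
Given that the $N(a)$ are subgroups, closure of $\pi$ under the first map is (S1) and closure under the second is (S2).
Thus a prescheme is the same thing as a union of blocks whose rows are subgroups.

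In the proof of \cite[Theorem 3.7]{Hobby}, the overlapping of large sums takes care of associativity except in one case, and that case follows from $\pi$ being a union of blocks.
We cannot ask that all sums overlap.
If $ab = cd$, then $D(a,b)$ and $D(c,d)$ are cosets of the same subgroup, so they are equal or disjoint.
We therefore ask that $D(a,b)$ meet $D(c,d)$ whenever $ab \neq cd$, which comes to the following.

\begin{mydef} \label{ample definition}
A prescheme is \emph{ample} if $N(u)N(v) = G$ whenever $u \neq v$.
\end{mydef}

\begin{mythm} \label{ample theorem}
Every ample prescheme is a scheme.
\end{mythm}

\begin{proof}
By Lemma \ref{symmetry lemma}, we need that $v \in N(u)N(uw)$ iff $u \in N(v)N(vw)$.
If $w \neq 1$, both products are all of $G$.
If $w = 1$, the statement is (S2).
\end{proof}

To use this theorem we need a supply of ample preschemes.
Putting more blocks on the same group would change the value sets that we want to control, so we enlarge the group instead.
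The process is modeled on M.~Hall's free completion of a partial projective plane \cite{Hall}, where a new point is adjoined whenever two lines fail to meet.

\begin{mydef}
A prescheme $(G',N')$ is an \emph{extension} of $(G,N)$ if $G$ is a subgroup of $G'$ with the same $-1$, and $N'(a) \cap G = N(a)$ for all $a \in G$.
\end{mydef}

An extension of an extension is an extension.
The union of a chain of extensions is a prescheme, and it extends each member of the chain.
Isometric forms remain isometric in any extension.

The next lemma adjoins a common element to any list of disjoint cosets.

\begin{lem} \label{new element lemma}
Let $G$ be a prescheme, and let $u_1,\dots,u_m$ be distinct elements of $G - \{1\}$, where $m \geq 0$.
Suppose that the cosets $X_i = g_iN(u_i)$ are pairwise disjoint.
Then there is an extension on the group $G' = G \times \{1,t\}$ with $t \in g_iN'(u_i)$ for all $i$.
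In it, $N'(a) = N(a)$ for all $a \in G - \{1,u_1,\dots,u_m\}$, and $N'(u_i) = N(u_i) \cup tX_i$.
If $m = 0$, then $N'(a) = \{1,-a\}$ for all $a \notin G$.
\end{lem}

\begin{proof}
For $s \in G$, let $\lambda(s) = u_i$ if $s \in X_i$, and let $\lambda(s) = 1$ if $s$ is in none of the $X_i$.
This is well defined because the cosets are disjoint.
Put $N'(1) = G'$, define $N'$ on the rest of $G$ as in the statement, and let
\[
N'(ts) = \{1,\ \lambda(s),\ -ts,\ -ts\lambda(s)\} \qquad \text{for } s \in G.
\]
All of these sets are subgroups, they satisfy (S1), and $N'(a) \cap G = N(a)$ for $a \in G$.
We also have $tg_i \in N'(u_i)$.
It remains to check (S2), which is inherited when both elements are in $G$.

Next consider $a \in G$ and $ts \notin G$.
The conditions $a \in N'(ts)$ and $ts \in N'(a)$ both say that either $a = 1$, or $a = u_i$ and $s \in X_i$ for some $i$.

Finally, suppose that $ts' \in N'(ts)$, where $s,s' \in G$.
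If $s' = -s$, then $ts = -ts' \in N'(ts')$.
Otherwise $s \in X_i$ and $s' = -u_is$ for some $i$.
Since $-u_i \in N(u_i)$, the element $s'$ is in $X_i$ as well.
Thus $\lambda(s') = u_i$, and $ts = -ts'\lambda(s') \in N'(ts')$.
\end{proof}

\begin{mythm} \label{embedding theorem}
Every prescheme $G$ has an extension which is an ample scheme, of cardinality at most $\max(|G|,\aleph_0)$.
\end{mythm}

\begin{proof}
Well-order the triples $(u,v,g)$ of elements of $G$ with $u \neq v$.
We treat them one at a time, taking unions at limit stages.
If $g \in N(u)N(v)$ in the prescheme built so far, we do nothing.
Otherwise neither $u$ nor $v$ is $1$, and the cosets $N(u)$ and $gN(v)$ are disjoint.
Lemma \ref{new element lemma} then gives an extension with $t \in N'(u)$ and $tg \in N'(v)$.
So $g \in N'(u)N'(v)$, and this persists in all later extensions.

Call the resulting prescheme $G^+$.
Let $G_0 = G$ and $G_{n+1} = G_n^+$, and let $E$ be the union of the $G_n$.
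Any triple of elements of $E$ lies in some $G_n$, so $E$ is ample.
By Theorem \ref{ample theorem}, it is a scheme.
At most $\max(|G|,\aleph_0)$ generators were adjoined, which gives the bound on its size.
\end{proof}

In particular, a universal sentence about the group operation, $-1$, and the relation $b \in N(a)$ holds in all schemes only if it holds in all preschemes.

\section{Schemes without cancellation}

A failure of cancellation for ternary forms involves only finitely many statements of the form $b \in N(a)$ or $b \notin N(a)$, and these are preserved by extensions.
So it is enough to find such a failure in a prescheme, where we are free to choose the blocks.

\begin{myeg} \label{sixteen example}
Let $G$ be the $16$-element group with independent generators $a$, $b$, $c$ and $d$, and let $-1 = 1$.
Consider the subgroups
\begin{align*}
L_1 &= \{1,\ c,\ d,\ cd\}, & L_2 &= \{1,\ ad,\ bcd,\ abc\}, \\
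L_3 &= \{1,\ bd,\ abcd,\ ac\}, & L_4 &= \{1,\ bc,\ abd,\ acd\}.
\end{align*}
Any two of them meet only in $1$, and together they contain everything but $a$, $b$ and $ab$.
Let $N(1) = G$, let $N(x) = L_i$ for $x \in L_i - \{1\}$, and let $N(x) = \{1,x\}$ for $x \in \{a,b,ab\}$.
For distinct $x,y \neq 1$, we have $y \in N(x)$ iff $x$ and $y$ lie in the same $L_i$.
So this is a prescheme.
Apart from the blocks that every prescheme must have, its $\pi$ relation has four blocks, one for each $L_i$.

It is not a scheme.
For $N(c)N(ac) = L_1L_3 = G$ gives $a \in \Sigma(c,b)$, while $N(b)N(ab) = \{1,a,b,ab\}$ gives $a \notin \Sigma(b,c)$.
(So associativity is not automatic, and has to be added as a hypothesis in \cite[Proposition 2.19]{RRM}.)

Now we apply \eqref{ternary moves} four times, using $d \in N(c)$, then $bcd \in N(ad)$, then $abcd \in N(bd)$, and then $abd \in N(bc)$.
After a final exchange of entries, we have
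\begin{equation} \label{chain}
[a,c] \cong [ad,c] \cong [ad,bd] \cong [bc,bd] \cong [bc,a] \cong [a,bc].
\end{equation}
\end{myeg}

\begin{mythm} \label{counterexample theorem}
There is a countable quadratic form scheme with elements $a$, $b$ and $c$ such that
\[
\qf{a} \perp \qf{c,ac} \cong \qf{a} \perp \qf{bc,abc}
\qquad \text{but} \qquad
\qf{c,ac} \not\cong \qf{bc,abc}.
\]
This scheme does not have cancellation, and is not quaternionic.
\end{mythm}

\begin{proof}
Use Theorem \ref{embedding theorem} to extend Example \ref{sixteen example} to a countable scheme $E$.
The isometry of ternary forms is \eqref{chain}.
The binary forms are isometric iff $bc \in D(c,ac) = cN(a)$, that is, iff $b \in N(a)$.
This is false in $G$, and so it is false in $E$.

If $E$ were quaternionic, then (Q1) and (Q2) would keep $q$ constant along \eqref{chain}.
We would get $q(a,c) = q(a,bc)$, and again $b \in N(a)$.
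\end{proof}

There are formally real examples too.
In a direct product of schemes the sets $N(a)$ and $\Sigma(a,b)$ are computed one coordinate at a time, so the product is a scheme by Lemma \ref{symmetry lemma}.
The product of $E$ with the scheme of $\mathbb{R}$, or of any other field, still contains the failure above.

We now show that cancellation can fail as badly as the determinant allows.
The following lemma produces a chain like \eqref{chain} wherever we want one.

\begin{lem} \label{chain lemma}
Let $G$ be a prescheme, and let $a,b,c \in G$ with $b,c \notin N(a)$.
Then $[a,b] \cong [a,c]$ in an extension of $G$ with five new generators.
\end{lem}

\begin{proof}
Note that $a \neq 1$.
We apply Lemma \ref{new element lemma} five times, always writing $N$ for the subgroups in the current extension.
First adjoin $r$ and $s$, using $m = 0$.
This leaves $N(a)$ unchanged, and gives $N(g) = \{1,-g\}$ for all $g \notin G$.
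The six elements $a$, $ar$, $r$, $rs$, $s$ and $as$ are distinct, and the subgroup attached to one of them changes below only when that element is used as a $u_i$.

The coset $bN(a)$ lies in $G - \{1\}$, so it is disjoint from $N(ar) = \{1,-ar\}$.
Adjoin a common element $x$ to these two.
Now $N(a)$ lies in the subgroup $K$ generated by $G$ and $x$.

The cosets $xN(r) = \{x,-xr\}$ and $N(rs) = \{1,-rs\}$ are disjoint.
Adjoin a common element $y$.

Last, consider $yN(s) = \{y,-ys\}$, $N(as) = \{1,-as\}$ and $cN(a)$.
The first two are disjoint, and $1$ is the only element of $K$ in either of them.
The third lies in $K - \{1\}$, since we still have $c \notin N(a)$.
So we may adjoin a common element $z$ to all three.

By (S2) we now have $ar \in N(x)$, $rs \in N(y)$ and $as \in N(z)$.
Then \eqref{ternary moves} gives
\[
[a,b] \cong [a,x] \cong [r,x] \cong [r,y] \cong [s,y] \cong [s,z] \cong [a,z] \cong [a,c]. \qedhere
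\]
\end{proof}

\begin{mythm} \label{total failure theorem}
Every prescheme $G$ extends to an ample scheme $E$ of cardinality $\max(|G|,\aleph_0)$ in which the following hold.
\begin{enumerate}
\item $N(a)$ has index at least $4$ for all $a \neq 1$.
\item $[a,b] \cong [c,d]$ whenever $b \notin N(a)$ and $d \notin N(c)$.
\item Two forms are stably isometric iff they have the same dimension and determinant.
\end{enumerate}
\end{mythm}

\begin{proof}
We follow the proof of Theorem \ref{embedding theorem}, but go from $G_n$ to $G_{n+1}$ in three steps.
First adjoin two generators by Lemma \ref{new element lemma} with $m = 0$.
Then apply Lemma \ref{chain lemma} to every triple $a,b,c \in G_n$ with $b,c \notin N(a)$.
Then apply the operation $(\ \cdot\ )^+$.
The union $E$ is an ample scheme of the stated size.
If $a \in G_n - \{1\}$, then $N(a)$ has index at least $4$ after the first step.
Extensions cannot lower this index, so (1) holds.

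For (2), we have $c \neq 1$, so ampleness gives an $x \in bN(a) \cap N(ac)$.
Then $[a,b] \cong [a,x] \cong [c,x]$.
Since $x \in N(ac)$ and $x \notin N(a)$, we get $x \notin N(c)$ from \eqref{intersection}.
The elements $c$, $x$ and $d$ lie in some $G_n$, so $[c,x] \cong [c,d]$ by construction.

For (3), it is clear that stable isometry preserves dimension and determinant.
It is an equivalence relation compatible with $\perp$.
So it suffices to show that each $\qf{u,v}$ is stably isometric to $\qf{1,uv}$, since every form is then stably isometric to $\qf{1,\dots,1,\delta}$ where $\delta$ is its determinant.
Let $a = -uv$.
If $u \in N(a)$, a single move does it.
Otherwise $a \neq 1$, and by (1) we may pick $b$ outside of $N(a) \cup uN(a)$.
Then $[a,b] \cong [a,bu]$ by (2).
Multiplying all entries by $-bu$ turns this into $\qf{abu,u,v} \cong \qf{abu,1,uv}$.
\end{proof}

A Witt ring is built from stable isometry classes.
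So the Witt ring of $E$ is the same as that of the scheme on $E$ with every $N(a)$ equal to $E$, and it retains no information about the value sets.

\section{Cancellation for finite schemes}

Hobby's ample hyperfields are finite, and one might hope for a finite scheme containing Example \ref{sixteen example}.
There is none.

\begin{mythm} \label{finite theorem}
Every finite quadratic form scheme is quaternionic, with $q(a,b) = \Sigma(a,b)$.
In particular, it has cancellation.
\end{mythm}

The set $\Sigma(a,b)$ depends only on $a$ and the coset $bN(a)$, and the main point is that it determines this coset.
In an ample scheme this can be far from true, since $\Sigma(a,b) = G - \{1\}$ for every $b \notin N(a)$.
In a finite scheme we can count the overlaps between cosets.
It turns out that if two cosets of $N(a)$ gave the same set, they would have to overlap each other.
Counting arguments with the numbers $|N(a) \cap N(c)|$ are well established for finite quaternionic structures, see \cite{FY} and \cite{Kula}.
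Here the count is made before we know that there is a quaternionic structure.

\begin{lem} \label{counting lemma}
In a finite scheme, $\Sigma(a_0,b_0) = \Sigma(a_0,b_1)$ implies $b_0b_1 \in N(a_0)$.
\end{lem}

\begin{proof}
Let $S = \Sigma(a_0,b_0)$, and for $a \in G$ let
\[
R_a = \{x \in G \colon \Sigma(a,x) = S\}.
\]
By Lemma \ref{symmetry lemma}, we have $x \in R_a$ iff $a \in R_x$.
We always have $a \in \Sigma(a,x)$, because $N(1) = G$.
So $x \in R_a$ implies that $a$ and $x$ are both in $S$.
Each $R_a$ is a union of cosets of $N(a)$, and we let $k(a)$ be the number of these.
We have $k(a_0) \geq 1$, and must show that $k(a_0) = 1$.

Write $w(a,c) = |N(a) \cap N(c)|$, and let $a,c \in S$.
If $bN(a)$ is one of the cosets in $R_a$, then $c \in \Sigma(a,b)$, which says that $bN(a)$ meets $N(ac)$.
By \eqref{intersection}, the intersection has exactly $w(a,c)$ elements.
Thus
\begin{equation} \label{exact count}
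|R_a \cap N(ac)| = k(a)\,w(a,c).
\end{equation}
If $x \in N(ac)$, then $a$ and $c$ are in the same coset of $N(x)$, so $a \in R_x$ iff $c \in R_x$.
This shows that $R_a \cap N(ac) = R_c \cap N(ac)$.
Comparing \eqref{exact count} with the same equation for $c$ and $a$, we get $k(a) = k(c)$.
So $k$ is constant on $S$, and we write $k$ for its value.

Let $T$ be the number of triples $(x,a,c)$ with $a,c \in R_x$, and let $T_0$ be the number of them that also have $ac \in N(x)$.
For each $x \in S$, the set $R_x$ consists of $k$ cosets of $N(x)$, and $T_0$ counts the pairs $(a,c)$ taken from the same coset.
Hence
\[
T = \sum_{x \in S} k^2|N(x)|^2, \qquad T_0 = \sum_{x \in S} k\,|N(x)|^2,
\]
and $T = kT_0$.
Now we count the same triples by choosing $a$ and $c$ first.
Using \eqref{exact count} for $T_0$, the equation $T = kT_0$ becomes
\begin{equation} \label{two counts}
\sum_{a,c \in S} |R_a \cap R_c| = \sum_{a,c \in S} k^2\,w(a,c).
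\end{equation}

A coset of $N(a)$ and a coset of $N(c)$ have either $0$ or $w(a,c)$ elements in common.
So $|R_a \cap R_c| \leq k^2w(a,c)$ for all $a,c \in S$, and \eqref{two counts} forces equality in every term.
The term with $a = c = a_0$ gives $k\,|N(a_0)| = k^2|N(a_0)|$, so $k = 1$.
\end{proof}

That quaternionic schemes have cancellation is a theorem of Marshall \cite[Chapter 2]{Marshall80}.
Since isometry is defined differently there, we include the standard argument in the form we need.

\begin{lem} \label{normal form lemma}
In a quaternionic scheme, suppose that $\qf{a} \perp \varphi \cong \qf{b} \perp \psi$, where these forms have dimension $n \geq 2$.
Then there are $x,y \in G$ and a form $\chi$, possibly empty, with
\[
\qf{a,x} \cong \qf{b,y}, \qquad \varphi \cong \qf{x} \perp \chi, \qquad \psi \cong \qf{y} \perp \chi.
\]
\end{lem}

\begin{proof}
We use induction on $n$, with nothing to prove when $n = 2$.

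Let $n = 3$.
Multiplying all entries by the determinant, we may assume that the determinant is $1$.
For a form $\qf{x_1,x_2,x_3}$ of determinant $1$ we have $x_2x_3 = x_1 \in N(-x_1)$, so $q(-x_1,-x_2) = q(-x_1,-x_3)$.
By symmetry, $q(-x_i,-x_j)$ is the same for all $i \neq j$.
A move on $x_2$ and $x_3$ multiplies them by an element of $N(-x_1)$, so it preserves this value, and the same goes for the other moves.
Writing $\varphi = \qf{-u,-au}$ and $\psi = \qf{-v,-bv}$, we get $q(-a,u) = q(-b,v)$.
By (Q3), (Q2) and (Q1), there is a $z$ with $uz \in N(-a)$, $vz \in N(-b)$ and $ab \in N(z)$.
We take $x = -az$, $y = -bz$ and $\chi = \qf{-z}$.

For $n \geq 4$, we use a second induction on the number of moves.
The claim is clear if there are none, and it is preserved by moves that do not involve the first entry.
So suppose that $x$, $y$ and $\chi$ work for $\qf{b} \perp \psi$, and that the next move replaces $b$ and an entry $c$ of $\psi$ by $eb$ and $ec$.
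Let $\psi_1$ consist of the other entries of $\psi$, so that $\qf{y} \perp \chi \cong \qf{c} \perp \psi_1$.
The case of dimension $n-1$ gives $x'$, $y'$ and $\chi'$ with
\[
\qf{y,x'} \cong \qf{c,y'}, \qquad \chi \cong \qf{x'} \perp \chi', \qquad \psi_1 \cong \qf{y'} \perp \chi'.
\]
Then $\qf{a,x,x'} \cong \qf{b,y,x'} \cong \qf{b,c,y'} \cong \qf{eb,ec,y'}$.
The case of dimension $3$ gives $x''$, $y''$ and $z$ with
\[
\qf{a,x''} \cong \qf{eb,y''}, \qquad \qf{x,x'} \cong \qf{x'',z}, \qquad \qf{ec,y'} \cong \qf{y'',z}.
\]
Now $x''$, $y''$ and $\qf{z} \perp \chi'$ work for the new form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite theorem}]
Let $q(a,b) = \Sigma(a,b)$.
Then (Q1) is Lemma \ref{symmetry lemma}.
One direction of (Q2) is immediate from the definition of $\Sigma$, and the other is Lemma \ref{counting lemma}.
For (Q3), suppose $\Sigma(a,b) = \Sigma(c,d)$.
This set contains $c$, so there is an $x \in bN(a) \cap N(ac)$.
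Then $q(a,b) = q(a,x)$, and $ac \in N(x)$ gives $q(a,x) = q(c,x)$.
So the scheme is quaternionic.

It is enough to cancel one entry at a time.
If $\qf{a} \perp \varphi \cong \qf{a} \perp \psi$, we apply Lemma \ref{normal form lemma} with $b = a$.
Comparing determinants in $\qf{a,x} \cong \qf{a,y}$ gives $x = y$, and so $\varphi \cong \qf{x} \perp \chi \cong \psi$.
\end{proof}

Every result about finite quaternionic structures therefore holds for all finite schemes.
For instance, the classification by A.~Carson and M.~Marshall \cite{CM} now covers all schemes with at most $32$ elements, and the Elementary Type Conjecture for schemes is equivalent to the one for abstract Witt rings.
Our arguments do not decide that conjecture, for which see \cite{LS}.

\end{document}
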